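# Scaling Laws for Thermal Resonance in Signal Transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Reigada, Sarmiento and Lindenberg showed that heating a chain of masses joined by quartic springs can improve the transmission of a periodic signal. We prove that this thermal resonance exists, and we locate it. For a weak signal, the optimal temperature at site $j$ is of order $j^4$ and the peak signal-to-noise ratio is of order $j^{-3}$, uniformly in the length of the chain. Tuning the temperature thus turns exponential loss with distance into a power law. The peak persists at any fixed signal amplitude. For slow signals we obtain the exact resonance curve, which for spring potentials $|r|^m$, $m>2$, has a maximum precisely when $m<6$.

## I. Introduction

Noise can help a nonlinear system to carry a signal. The best-known example is stochastic resonance in a double well [1], and related effects occur in single anharmonic wells [2] and in arrays of bistable elements [3].

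Reigada, Sarmiento and Lindenberg [4] found such an effect in a chain with hard springs and no barriers. In their simulations the signal-to-noise ratio at a distant site peaks at a temperature that increases with distance. The propagation length also has a maximum in temperature. Their analytic results concern only the harmonic chain, which has no resonance, and they suggested linearization and linear response as a route to a theory.

Later work on noise-induced propagation in monostable media [5] and on stochastic resonance in the Fermi–Pasta–Ulam chain [6] involves a bistability created by the noise or the drive. Closer to the present problem is renormalized phonon theory, which replaces the springs by harmonic ones of temperature-dependent stiffness [7]. Liu et al. [8] measured the attenuation of weakly driven waves numerically, using linear response. For interacting Langevin particles, Olla and Tremoulet [9] justified a linear description of equilibrium fluctuations in a diffusive limit at fixed temperature. To our knowledge, thermal resonance has not been proved, nor has its dependence on distance been determined.

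The exponents below can be guessed from the approximation of [7]. Locating a global maximum, however, requires control of both signal and noise at every temperature. This includes high temperatures, where the damping is very weak on the time scale of the springs. We obtain that control for the full nonlinear dynamics, with no closure or ergodicity hypothesis.

Section II describes the model, and Section III states the bounds on signal and noise. Section IV derives the resonance laws. Section V gives the exact curve for slow signals, and Section VI concludes. The underlying estimates are proved in the Appendix.

## II. The Model and Analytic Procedure

Unit masses at sites $n=1,\dots,N$ obey

$$\ddot x_n=V'(x_{n+1}-x_n)-V'(x_n-x_{n-1})-\gamma\dot x_n+f_n(t),\qquad \dot x_0=A\cos\omega t. \tag{1}$$

The $f_n$ are independent Gaussian white noises of intensity $2\gamma T$, with $k_B=1$. The spring potential is

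$$V(r)=\tfrac k2r^2+\tfrac{k'}m|r|^m,\qquad k,k'\ge0,\quad k+k'>0,\quad m>2.$$

The *quartic chain* of [4] has $k=0$ and $m=4$. That paper used a ring arranged so that the signal does not return. We instead leave the far end free, omitting the first force in (1) for $n=N$.

Let $\sigma^2$ be the variance of the density proportional to $e^{-V(r)/T}$, and put

$$c=\frac{\sqrt T}{\sigma},\qquad \ell=\frac{c}{\sqrt{\gamma\omega}},\qquad W(r)=\frac{V(\sigma r)}T .$$

Here $c$ is the thermal sound speed, and $\ell$ will turn out to be the attenuation length. For the quartic chain,

$$c^2=\alpha\sqrt{k'T},\qquad T=\frac{\gamma^2\omega^2\ell^4}{\alpha^2k'},\qquad \alpha=\frac{\Gamma(1/4)}{2\Gamma(3/4)}\approx1.479. \tag{2}$$

We work in the frame of the driven site, with

$$q_n=(x_n-x_0)/\sigma,\qquad p_n=(\dot x_n-\dot x_0)/\sqrt T,\qquad r_n=q_n-q_{n-1}.$$

Set $U=\sum_nW(r_n)$ and $s=i\omega$. The generator of (1) is $L+\zeta(t)\sum_n\partial_{p_n}$, where

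$$L=c\,(p\cdot\nabla_q-\nabla U\cdot\nabla_p)+\gamma(\Delta_p-p\cdot\nabla_p),\qquad \zeta(t)=-T^{-1/2}\,\mathrm{Re}[(s+\gamma)Ae^{st}].$$

Brackets denote averages in the Gibbs measure proportional to $e^{-U-|p|^2/2}$. In this measure all the $r_n$ and $p_n$ are independent, with mean zero and variance one. We write $(u,v)=\langle\bar uv\rangle$ and $\|u\|^2=(u,u)$. For sequences, $\nabla\phi_n=\phi_n-\phi_{n-1}$, $\Delta\phi_n=\nabla\phi_{n+1}-\nabla\phi_n$ and $|\phi|^2=\sum_{n=1}^N|\phi_n|^2$.

The shape of the spring enters the estimates only through $B=\langle W'^2\rangle=\langle W''\rangle$. For $k=0$ this number depends only on $m$. For $m=4$ and any $k$, the identity $\langle rW'\rangle=1$ gives $B\le3$.

Unless stated otherwise, constants $C$ and those implied by $\lesssim$ and $\asymp$ depend only on upper bounds for $B$ and $\omega/\gamma$. They never depend on $N$, $j$ or $T$.

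## III. Characterization of Thermal Resonance

The stationary state is the one reached from the Gibbs measure in the infinitely distant past. Let $\mathrm{Re}(\hat v_je^{i\omega t})$ be the first harmonic of the mean velocity of site $j$. Let $S_j^A$ be the Fourier transform at $\omega$ of its velocity covariance, averaged over a period. The signal-to-noise ratio is

$$R_j^A=\frac{|\hat v_j|^2}{2S_j^A}.$$

Up to an additive constant, $\log_{10}R^A_j$ is the $SNR$ of [4].

Define the mobility matrix $G_{nj}=\langle p_n(s-L)^{-1}p_j\rangle$. It is symmetric, because reversing the velocities turns $L$ into its adjoint $L^*$. Appendix 6 constructs the stationary state and shows that, as $A\to0$, $R^A_j=R_j+O(A^4)$, where

$$R_j=\frac{A^2|H_j|^2}{2S_j},\qquad H_j=1-(s+\gamma)\sum_nG_{nj},\qquad S_j=2T\,\mathrm{Re}\,G_{jj}. \tag{3}$$

We call $R_j$ the weak-signal ratio and set $H_0=1$. Only the drive has been linearized in (3). The thermal motion is fully anharmonic.

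**Proposition 1 (signal).** There is a constant $a\in(0,1]$ such that, at every temperature,

$$|H_j|\lesssim(1+a/\ell)^{-j}. \tag{4}$$

If $\ell\ge1$, then also

$$|\nabla H|^2\lesssim1/\ell,\qquad\text{and hence}\qquad |H_j-1|\lesssim\sqrt{j/\ell}. \tag{5}$$

**Proposition 2 (noise).** At every temperature and for every real $h\in[1,N-j]$,

$$\frac T\gamma\,\frac{h\min(j,h)^2}{(h+\ell)^4}\;\lesssim\; S_j\;\lesssim\;\frac T\gamma\,\frac j{\ell^2}. \tag{6}$$

The proofs are in Appendices 3 and 4.

## IV. Thermal Resonances

In a harmonic chain $L$ does not depend on $T$, so $R_j\propto1/T$, as found in [4]. In the quartic chain $\ell$ grows as $T^{1/4}$. Heating then helps until $\ell$ is comparable with $j$, after which it mainly adds noise. To state this precisely, put

$$R_0=\frac{A^2k'}{\gamma\omega^2}.$$

**Theorem 1.** For the quartic chain there is a constant $C_0$ such that the following holds whenever $j\ge C_0$ and $N\ge C_0j$. The ratio $R_j(T)$ tends to zero as $T\to0$ and attains its maximum over $0<T<\infty$. Every maximizing temperature $T_j^*$ satisfies

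$$T_j^*\asymp\frac{\gamma^2\omega^2}{k'}\,j^4,\qquad R_j(T_j^*)\asymp\frac{R_0}{j^3}. \tag{7}$$

The first relation also holds for every temperature at which $R_j$ is at least half its maximum.

*Proof.* By (2), $A^2\gamma/T=\alpha^2R_0\ell^{-4}$. For any $j\le N/2$, combine (4) with the lower bound in (6), taking in turn $h=1$, $h=\ell$ and $h=\min(\ell,N/2)$. This gives

$$\frac{R_j}{R_0}\lesssim\begin{cases}(1+a/\ell)^{-2(j-2)},&\ell\le1,\\[2pt] \ell^{-3}e^{-aj/\ell},&1\le\ell\le j,\\[2pt] j^{-2}/\min(\ell,N),&\ell\ge j.\end{cases} \tag{8}$$

By (5), $|H_j|\ge1/2$ once $\ell\ge C_1j$, for a suitable $C_1\ge1$. The upper bound in (6) then gives

$$\frac{R_j}{R_0}\gtrsim\frac1{j\ell^2},\qquad \ell\ge C_1j. \tag{9}$$

For $j\ge3$, (8) shows that $R_j\lesssim R_0j^{-3}$ at all temperatures and that $R_j\to0$ as $T\to0$. By (9), the order $R_0j^{-3}$ is reached at $\ell=C_1j$.

When $j$ and $N/j$ are large, (8) puts $R_j$ below half of that value unless $\ell/j$ lies in a fixed compact subset of $(0,\infty)$. Since $R_j$ is continuous in $T$ (Appendix 2), the maximum is attained. Equation (2) converts $\ell\asymp j$ into (7). ∎

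Following [4], define the propagation length $\Lambda(T)$ as the number of sites $j\le N/2$ at which $R_j$ reaches a threshold $\theta$.

**Theorem 2.** For the quartic chain, let $J=(R_0/\theta)^{1/3}$. If $J$ and $N/J$ exceed a suitable constant, then

$$\max_T\Lambda(T)\asymp J,$$

and every maximizing temperature is $\asymp\gamma^2\omega^2J^4/k'$.

*Proof.* The bound $R_j\lesssim R_0j^{-3}$ for $j\ge3$ shows that every counted site has $j\lesssim J$. If $\ell$ is a sufficiently small fixed multiple of $J$, then (9) shows that all sites $j\le\ell/C_1$ are counted. Hence $\max\Lambda\asymp J$.

For $\ell\le J$, (8) gives

$$\Lambda\lesssim(1+\ell)\log\frac{CJ}{1+\ell}.$$

For $\ell\ge CJ$, it gives $\Lambda\lesssim J\sqrt{J/\min(\ell,N)}$. These bounds exclude a maximum when $\ell/J$ is very small or very large. ∎

At a fixed temperature, the same bounds allow $\Lambda$ to grow only logarithmically as $\theta\to0$. With tuning it grows as $\theta^{-1/3}$.

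The resonance does not require the limit $A\to0$.

**Theorem 3.** For the quartic chain, fix any $A,\omega,\gamma,k'>0$ and $C_2>C_0$, and let $C_0j\le N\le C_2j$. As $j\to\infty$,

$$\sup_{T\ge j^3}\,|R_j^A(T)-R_j(T)|=O(j^{-13/4}), \tag{10}$$

with a constant depending on the fixed parameters. Consequently, on the range $T\ge j^3$, the supremum of $R_j^A$ is $[1+O(j^{-1/4})]R_j(T_j^*)$. On that range, $R^A_j$ exceeds two thirds of its supremum only at temperatures of order $j^4$.

The proof of (10) is in Appendix 6. The consequences follow from Theorem 1.

## V. Parameter Dependences

Equation (7) quantifies three trends reported in [4]. Weaker coupling, stronger damping and higher frequency each lower the peak and move it to a higher temperature. For slow signals the constants and the shape of the peak can also be found.

Let $H^0_j$ and $S^0_j$ denote the quantities (3) for the harmonic chain of stiffness $c^2$, with the same $N$, $T$, $\gamma$ and $\omega$.

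**Proposition 3.** Suppose $\omega\le\gamma$ and $\ell\ge1$, and put $\delta=\omega/\gamma+1/\ell$. Then

$$|H_j-H_j^0|\lesssim\delta,\qquad |S_j-S_j^0|\lesssim\delta\,\frac T{\gamma\ell}. \tag{11}$$

This bounds the error of the renormalized phonon approximation uniformly in temperature. It is proved in Appendix 5.

**Theorem 4.** Let $k=0$, fix $m>2$, and put

$$y=\sqrt2\,j/\ell,\qquad \Psi(y)=e^y-\cos y-\sin y .$$

Let $\omega/\gamma\to0$, $j\to\infty$ and $N/j\to\infty$, at arbitrary relative rates. Then, uniformly for $y$ in compact subsets of $(0,\infty)$,

$$R_j\sim\frac{A^2\gamma j}{T\,y\,\Psi(y)}. \tag{12}$$

As a function of $T$, the right side has a unique maximum if $m<6$ and is strictly increasing if $m\ge6$.

For the quartic chain, let $y_*\approx2.940$ be the unique positive root of $y\Psi'=3\Psi$. The global maximizers satisfy

$$T_j^*\sim\frac4{\alpha^2y_*^4}\,\frac{\gamma^2\omega^2j^4}{k'}\approx0.0245\,\frac{\gamma^2\omega^2j^4}{k'},\qquad R_j(T_j^*)\sim\frac{\alpha^2y_*^3}{4\Psi(y_*)}\,\frac{R_0}{j^3}\approx0.706\,\frac{R_0}{j^3}. \tag{13}$$

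*Proof.* Define $\kappa$, with $\mathrm{Re}\,\kappa>0$ and $|\mathrm{Im}\,\kappa|<\pi$, by $2(\cosh\kappa-1)=s(s+\gamma)/c^2$. Solving the harmonic difference equation (A8) gives

$$H_j^0=\frac{\cosh\kappa(N+\frac12-j)}{\cosh\kappa(N+\frac12)},\qquad G^0_{jj}=\frac s{c^2}\,\frac{\sinh\kappa j}{\sinh\kappa}\,H_j^0 .$$

In the stated limit $\kappa\ell\to(1+i)/\sqrt2$. Therefore

$$|H_j^0|^2\sim e^{-y},\qquad S_j^0\sim\frac{T\,e^{-y}\Psi(y)}{\sqrt2\,\gamma\ell}.$$

Since $\delta\to0$, (11) yields (12).

We have $T\propto y^{-2m/(m-2)}$, so the right side of (12) is proportional to $y^{(m+2)/(m-2)}/\Psi(y)$. Now

$$\Psi(y)=2\sum_{n\equiv2,3\ (\mathrm{mod}\ 4)}\frac{y^n}{n!}.$$

Thus $y\Psi'/\Psi$ is the mean of $n$ under positive weights, and its derivative in $\log y$ is the corresponding variance. It increases strictly from $2$ to $\infty$. A maximum therefore exists exactly when $(m+2)/(m-2)>2$, that is, when $m<6$, and it is then unique. Otherwise the curve decreases in $y$ and so increases in $T$.

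For $m=4$, the constants in Theorem 1 are uniform for $\omega\le\gamma$. The global maximizers thus stay in a compact range of $y$. They converge to $y_*$ by (12), and (2) gives (13). ∎

## VI. Conclusion

Thermal resonance in the quartic chain occurs when the thermally generated attenuation length matches the distance to the receiver. This gives an optimal temperature of order $j^4$, a peak ratio of order $j^{-3}$ and a maximal propagation length of order $\theta^{-1/3}$, for any fixed frequency and damping.

The results have three limitations. They are asymptotic in distance, and we make no quantitative claim for the short distances simulated in [4]. The exact constants and the threshold $m=6$ are established only for the slow-signal limit. At finite amplitude we have treated $N\asymp j$ and $T\ge j^3$, a range that contains the peak and both of its flanks but not the lowest temperatures.

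## Appendix: Anharmonic Chain

### 1. Known results used

**(F1)** For a locally Lipschitz potential bounded below, $C_c^\infty$ is a core for the generator $L$ of the Langevin semigroup in $L^2$ of the Gibbs measure [10]. We may therefore compute with smooth functions whose derivatives grow polynomially, and extend by closure.

**(F2)** A log-concave probability measure on the line with variance $v$ satisfies $\mathrm{Var}\,\psi\le12v\langle|\psi'|^2\rangle$ [11]. In particular $\langle r_n^4\rangle\le49$. Since $\partial_{r_n}=\sum_{n'\ge n}\partial_{q_{n'}}$, tensorization gives $\mathrm{Var}\,\psi\le12N^2\|\nabla_q\psi\|^2$ for functions of $q$.

**(F3)** Consider Langevin dynamics at unit mass and temperature in a convex potential whose Gibbs measure has spectral gap $\mu$. Mean-zero functions decay in $L^2$ at a rate at least $\mu\gamma/[C(\sqrt\mu+\gamma)^2]$, with $C$ and the prefactor universal [12, Theorem 1]. The growth and compact-embedding hypotheses of that theorem hold for our power-law potentials. In the coordinates $q/c$, (F2) gives $\mu\ge c^2/(12N^2)$. Hence, for $\langle u\rangle=0$,

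$$\|e^{tL}u\|\le Ce^{-t/t_r}\|u\|,\qquad t_r=C\left(\frac1\gamma+\frac{\gamma N^2}{c^2}\right).$$

### 2. The resolvent at the driving frequency

Put $\rho=|s+\gamma|\asymp\gamma$ and $\lambda=\gamma\omega/\rho\asymp\omega$. On functions of $q$, let $D=c\nabla_q$, and let $M=D^*D$, which is essentially self-adjoint on $C_c^\infty$. Bochner's identity and the convexity of $U$ give

$$\|D^2g\|^2=\|Mg\|^2-c^2(Dg,\nabla^2U\,Dg)\le\|Mg\|^2 .$$

Let $u_0$, $u_1$ and $u_2$ be the averages over $p$ of $u$, $pu$ and $(p\otimes p-I)u$. Gaussian integration by parts and Bessel's inequality give $\|u_1\|^2+\|u_2\|^2\le\|\nabla_pu\|^2$. Define

$$\|u\|_+^2=\gamma\|\nabla_pu\|^2+\gamma\Big(u_0,\frac M{M+\rho^2}u_0\Big)+\lambda\|u_0\|^2,$$

and let $\|\cdot\|_-$ be the dual norm. The Gaussian Poincaré inequality and $\lambda\le\gamma$ imply

$$\lambda\|u\|^2\le\|u\|_+^2,\qquad \|f\|_-^2\le\|f\|^2/\lambda,\qquad \|\xi\cdot p\|_-^2\le|\xi|^2/\gamma. \tag{A1}$$

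The next lemma uses the velocity-moment method of hypocoercivity [13]. Sun [14] has proved a potential-independent $L^2$ resolvent bound by a different argument. We need the stronger norms just defined.

**Lemma 1.** The operator $s-L$ is invertible, and $\|u\|_+\le13\|(s-L)u\|_-$.

*Proof.* Put $f=(s-L)u$ and $F=\|f\|_-$. Call the three terms of $\|u\|_+^2$, in order, $X^2$, $Y^2$ and $Z^2$. First,

$$X^2=\mathrm{Re}(u,f)\le F\|u\|_+ .$$

For $g$ in the domain of $M$, integration by parts gives

$$(g,f)=s(g,u_0)+(Dg,u_1), \tag{A2}$$

$$(p\cdot Dg,f)=(s+\gamma)(Dg,u_1)+(D^2g,u_2)-(Mg,u_0). \tag{A3}$$

In (A3) take $g=\gamma(M+\rho^2)^{-1}u_0$. Then

$$(Mg,u_0)=Y^2,\qquad \rho^2\|Dg\|^2+\|Mg\|^2=\gamma Y^2,\qquad \|p\cdot Dg\|_+\le Y.$$

The Cauchy–Schwarz inequality gives $Y\le X+F$.

In (A2) take $g$ to be the spectral projection of $u_0$ onto $M\le\omega\rho$. The increasing function $\gamma z/(z+\rho^2)$ lies between $\lambda/2$ and $\lambda$ at $z=\omega\rho$. Hence

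$$\lambda\|u_0-g\|^2\le2Y^2,\qquad \|g\|_+^2\le2\lambda\|g\|^2.$$

Equation (A2) now gives $\omega\|g\|\le\sqrt{\omega\rho/\gamma}\,X+\sqrt{2\lambda}\,F$, so that $\sqrt\lambda\|g\|\le X+\sqrt2F$. Therefore $Z^2\le4(X+F)^2$, and

$$\|u\|_+^2\le6(X+F)^2\le12F\|u\|_++12F^2 .$$

This proves the bound. Velocity reversal and complex conjugation give the same bound for the adjoint. By (A1), both operators are bounded below in $L^2$, so $s-L$ is invertible. ∎

For $k=0$, the operator $(s-L)/c$ depends on $T$ only through the coefficient $1/c$ of $s-\gamma(\Delta_p-p\cdot\nabla_p)$. The latter operator is bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$. Lemma 1 and the resolvent identity therefore make $G$, and hence $R_j$, continuous in $T$.

We next insert exponential weights, following Combes and Thomas [15]. A function is weighted according to the rightmost site on which it depends, a device used in quantum operator-growth bounds [16].

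Let $E_n$ be the conditional expectation given $r_1,p_1,\dots,r_n,p_n$. Put $Q_0=E_0$, $Q_n=E_n-E_{n-1}$, and

$$K=\sum_{n=0}^N\nu^nQ_n,\qquad \nu=1+a/\ell .$$

**Lemma 2.** For a sufficiently small constant $a>0$,

$$\|K(s-L)^{-1}f\|_+\le26\|Kf\|_- .$$

*Proof.* If $u=E_nu$, then $(1-E_n)Lu=cW'(r_{n+1})\partial_{p_n}u$. The same formula with the opposite sign holds for $L^*$. Hence $L$ is block tridiagonal with respect to the orthogonal projections $Q_n$. Its off-diagonal part is $L_+-L_+^*$, where

$$L_+u=c\sum_{n=1}^{N-1}W'(r_{n+1})\,\partial_{p_n}Q_nu .$$

The summands are orthogonal, and $\partial_{p_n}Q_nu=E_n\partial_{p_n}u$ is independent of $r_{n+1}$. Thus, although the force is unbounded,

$$\|L_+u\|\le c\sqrt B\,\|\nabla_pu\|.$$

Now

$$KLK^{-1}-L=(\nu-1)L_++(1-\nu^{-1})L_+^* .$$

By (A1), its norm from $\|\cdot\|_+$ to $\|\cdot\|_-$ is at most

$$2(\nu-1)c\sqrt{B/(\gamma\lambda)}=2a\sqrt{B\rho/\gamma}.$$

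Choose $a$ so that this is at most $1/26$. Lemma 1 applied to $Ku$ gives

$$\|Ku\|_+\le13\|K(s-L)u\|_-+\tfrac12\|Ku\|_+ .$$

The operator $K$ is bounded and preserves the smooth functions in (F1), so the estimate extends by closure. ∎

### 3. Weak signal: proof of Proposition 1

For any sequence $\phi_0,\dots,\phi_N$, summation by parts gives

$$(s-L)\,\phi\cdot p=(s+\gamma)\,\phi\cdot p+c\sum_{n=1}^N\nabla\phi_n\,W'(r_n)+c\phi_0W'(r_1). \tag{A4}$$

Let $z=c(s-L)^{-1}W'(r_1)$. Taking $\phi\equiv1$ shows that $H_n=(p_n,z)$ for $n\ge1$. Next, pair the equation for $z$ with $r_n$. Since $L^*r_n=-c(p_n-p_{n-1})$ with $p_0=0$, and $\langle rW'\rangle=1$, we obtain

$$c\,\nabla H_n=-s\,(r_n,z),\qquad 1\le n\le N. \tag{A5}$$

Now take $b=\lceil\ell\rceil$ and $\phi_n=\max(1-n/b,0)$. By (A4),

$$z=\phi\cdot p-(s-L)^{-1}f,\qquad f=(s+\gamma)\,\phi\cdot p+c\sum_n\nabla\phi_nW'(r_n).$$

The operator $K$ multiplies $p_n$, $r_n$ and $W'(r_n)$ by $\nu^n$. Lemma 2 and (A1) give

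$$\|Kz\|_+^2\lesssim\gamma\sum_{n\ge1}\nu^{2n}\big(\phi_n^2+\ell^2|\nabla\phi_n|^2\big)\lesssim\gamma b .$$

For $\ell>1$, the last step uses $\nu^b\le e^{2a}$. For $\ell\le1$, the sum equals $(\ell+a)^2$.

Bessel's inequality, (A1) and (A5) now yield

$$\sum_{n=1}^N\nu^{2n}\big(|H_n|^2+\ell^2|\nabla H_n|^2\big)\lesssim b. \tag{A6}$$

This proves (5), and it proves (4) when $\ell\le1$.

For $\ell>1$, there is an $n\in(j-b,j]$ with $|H_n|\lesssim\nu^{-n}$. This follows from (A6) if $j\ge b$, and otherwise we take $n=0$. By (A6) again,

$$|H_j-H_n|^2\le b\sum_{n<n'\le j}|\nabla H_{n'}|^2\lesssim\nu^{-2n}b^2/\ell^2 .$$

Since $b\le2\ell$ and $\nu^{j-n}\lesssim1$, (4) follows. ∎

### 4. No signal: proof of Proposition 2

Let $u=(s-L)^{-1}p_j$, so that $S_j=2\gamma T\|\nabla_pu\|^2$. Since $Lq_j=cp_j$,

$$u=-q_j/c+(s/c)(s-L)^{-1}q_j .$$

The first term does not depend on $p$, and $\|q_j\|^2=j$. Lemma 1 gives $S_j\lesssim T\omega^2j/(c^2\lambda)$, which is the upper bound.

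For the lower bound, fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and put

$$\phi_n=\frac n{\max(j,h)}\,\chi\Big(\frac{n-j}h\Big).$$

Then $\phi_0=\phi_N=\phi_{N+1}=0$, and

$$\phi_j=\frac{\min(j,h)}h,\qquad|\phi|\lesssim h^{1/2},\qquad|\nabla\phi|\lesssim h^{-1/2},\qquad|\Delta\phi|\lesssim h^{-3/2}.$$

Define

$$g=\sum_n\nabla\phi_n\,r_n=\sum_{n<N}\phi_n(r_n-r_{n+1}).$$

This function satisfies $(g,q_j)=\phi_j$, $\|g\|=|\nabla\phi|$ and $\|Dg\|=c|\Delta\phi|$.

Given all positions except $q_n$, the variable $r_n-r_{n+1}=2q_n-q_{n-1}-q_{n+1}$ has an even log-concave law. Its conditional variance $v_n$ obeys $\langle v_n^2\rangle\le\langle(r_n-r_{n+1})^4\rangle\lesssim1$. Applying (F2) conditionally gives, for any $\psi(q)$,

$$|(r_n-r_{n+1},\psi)|\le\sqrt3\,\|v_n\|\,\|\partial_{q_n}\psi\|.$$

Hence $|(g,\psi)|\lesssim|\phi|\,\|\nabla_q\psi\|$. Since $g$ has mean zero, $\Phi=M^{-1}g$ exists by (F2). Taking $\psi=\Phi$ gives $\|D\Phi\|\lesssim|\phi|/c$.

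Apply (A3) with test function $\Phi$ and $f=p_j$. Its left side is $(D\Phi,Dq_j)/c=\phi_j/c$. Its last term is controlled by (A2), which gives $|(g,u_0)|\le\|Dg\|\,\|u_1\|/\omega$. Therefore

$$\begin{aligned}\phi_j&\le c\big(\rho\|D\Phi\|+\|g\|+\|Dg\|/\omega\big)\|\nabla_pu\|\\&\lesssim\gamma\big(|\phi|+\ell|\nabla\phi|+\ell^2|\Delta\phi|\big)\|\nabla_pu\|\\&\lesssim\gamma h^{1/2}(1+\ell/h)^2\|\nabla_pu\| .\end{aligned}$$

Squaring gives the lower bound. ∎

### 5. Slow signal: proof of Proposition 3

The nonlinear part of the force, $w(r)=W'(r)-r$, satisfies $\langle w\rangle=\langle rw\rangle=0$ and $\|w\|^2=B-1$. We first prove a quantitative form of the Boltzmann–Gibbs principle (compare [9]):

$$\|e\|_-^2\lesssim\frac\delta\omega|\xi|^2\qquad\text{for}\quad e=\sum_n\xi_nw(r_n). \tag{A7}$$

By (F2) and the Riesz theorem, there is a function $\tilde w(r)$ with $\|\tilde w\|^2\le12B$ such that $\langle w\psi\rangle=\langle\tilde w\psi'\rangle$ for all $\psi\in H^1$. The choice $\psi=r$ shows that $\langle\tilde w\rangle=0$.

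Let $b=\lceil\ell\rceil$. For $d=1,\dots,b$, write

$$\partial_{r_n}=\partial_{q_n}+\dots+\partial_{q_{n+d-1}}+\partial_{r_{n+d}},$$

omitting terms whose index exceeds $N$. Integrate the last term by parts and average over $d$. For any $\psi(q)$ this gives

$$\langle e\psi\rangle=\sum_{n'}\Big\langle\partial_{q_{n'}}\psi\sum_{n:\,0\le n'-n<b}\Big(1-\frac{n'-n}b\Big)\xi_n\tilde w(r_n)\Big\rangle+\frac1b\Big\langle\psi\sum_n\sum_{d=1}^b\xi_n\tilde w(r_n)W'(r_{n+d})\Big\rangle .$$

The functions $\tilde w(r_n)$ are mutually orthogonal. So are the products $\tilde w(r_n)W'(r_{n+d})$, because both factors have mean zero. Hence

$$|\langle e\psi\rangle|\lesssim|\xi|\big(b^{1/2}\|\nabla_q\psi\|+b^{-1/2}\|\psi\|\big).$$

By duality, $(e,(\gamma\omega+M)^{-1}e)\lesssim|\xi|^2/(\gamma\omega\ell)$. For $\omega\le\gamma$ and $z\ge0$,

$$\Big(\lambda+\frac{\gamma z}{z+\rho^2}\Big)^{-1}\le\frac1\gamma+\frac{2\gamma}{\gamma\omega+z}.$$

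The spectral theorem now gives $\|e\|_-^2\lesssim|\xi|^2[1/\gamma+1/(\omega\ell)]$, which is (A7).

The harmonic mobility $G^0$ maps a vector $\xi$ to the solution $\phi=\phi^\xi$ of

$$(s+\gamma)\phi_n-\frac{c^2}s\Delta\phi_n=\xi_n,\qquad\phi_0=0,\quad\phi_{N+1}=\phi_N. \tag{A8}$$

Put

$$u_\pm^\xi=\phi^\xi\cdot p\pm\frac cs\sum_n\nabla\phi^\xi_n\,r_n,\qquad e_\xi=c\sum_n\nabla\phi_n^\xi\,w(r_n).$$

Equation (A4) and $Lr_n=c(p_n-p_{n-1})$ give

$$(s-L)u_-^\xi=\xi\cdot p+e_\xi,\qquad(s-L^*)u_+^\eta=\eta\cdot p-e_\eta .$$

Because $\langle rw\rangle=0$, we have $\langle u_+^\eta e_\xi\rangle=0$. This yields the exact identity

$$\eta\cdot(G-G^0)\xi=-\langle e_\eta\,(s-L)^{-1}e_\xi\rangle .$$

By Lemma 1 and (A7),

$$|\eta\cdot(G-G^0)\xi|\lesssim\delta\gamma\ell^2\,|\nabla\phi^\eta|\,|\nabla\phi^\xi|. \tag{A9}$$

Let $\xi$ be the $j$th unit vector. Multiply (A8) by $\bar\phi_n$ and sum. The real and imaginary parts give

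$$\gamma|\phi|^2\le|\phi_j|,\qquad \gamma\ell^2|\nabla\phi|^2\le2|\phi_j|.$$

Since $|\phi_j|^2\le2|\phi|\,|\nabla\phi|$, it follows that $|\phi_j|\lesssim1/(\gamma\ell)$ and $|\nabla\phi^\xi|\lesssim\gamma^{-1}\ell^{-3/2}$.

Taking $\eta=\xi$ in (A9) proves the noise bound in (11). For the signal bound take $\eta_n\equiv s+\gamma$. Then $\phi^\eta=1-H^0$, and (5) applied to the harmonic chain gives $|\nabla\phi^\eta|\lesssim\ell^{-1/2}$. ∎

### 6. Finite signal: proof of (3) and (10)

Write $\partial=\sum_n\partial_{p_n}$. Use the identity $\frac d{dt}\|e^{tL}u\|^2=-2\gamma\|\nabla_pe^{tL}u\|^2$ on successive intervals of length $t_r$. With the Cauchy–Schwarz inequality and (F3), it gives

$$\int_0^\infty\|\nabla_pe^{tL}u\|\,dt\le C\sqrt{t_r/\gamma}\,\|u\|. \tag{A10}$$

Therefore

$$\sup|\zeta|\int_0^\infty\|\partial e^{tL}u\|\,dt\le\epsilon\|u\|,\qquad\epsilon=CA\rho\sqrt{\frac{Nt_r}{\gamma T}}. \tag{A11}$$

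This is the smallness condition of Miyadera–Voigt perturbation theory [17]. Assume $\epsilon\le1/2$.

Let $P_{t',t}u$ be the expectation of $u$ at time $t$ in the driven chain, given the state at time $t'$. The added drift is bounded, so Girsanov's formula and the Cauchy–Schwarz inequality show that $P_{t',t}$ is bounded on $L^2$ over bounded time intervals. Duhamel's formula reads

$$P_{t',t}=e^{(t-t')L}+\int_{t'}^tP_{t',\tau}\,\zeta(\tau)\,\partial e^{(t-\tau)L}\,d\tau .$$

Iterating and using (A11) gives $P=\sum_nP^{(n)}$, where $P^{(n)}$ has order $A^n$ and norm at most $\epsilon^n$.

The iterated integrals converge absolutely over infinite times. Hence $\langle P_{t',t}u\rangle\to\langle\pi_tu\rangle$ as $t'\to-\infty$, where $\pi_t=\sum_n\pi_t^{(n)}$ is periodic in $t$ and $\|\pi_t^{(n)}\|\le\epsilon^n$. This is the density of the stationary state.

Let a tilde denote subtraction of the Gibbs mean. The covariance of $p_j(t-\tau)$ and $p_j(t)$ is

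$$\big\langle\pi_{t-\tau}\,\big(p_j-\langle\pi_{t-\tau}p_j\rangle\big)\,\tilde P_{t-\tau,t}\,p_j\big\rangle .$$

Apply (F3) and (A10) to the leftmost semigroup in $P^{(n)}$, and (A11) to the others. This gives

$$\int_0^\infty\Big(\|\tilde P^{(n)}_{t-\tau,t}p_j\|+\|\nabla_p P^{(n)}_{t-\tau,t}p_j\|\Big)d\tau\lesssim t_r\epsilon^n .$$

Together with the Gaussian inequality $\|p_jv\|\le\|v\|+2\|\partial_{p_j}v\|$, this bounds the absolute time integral of the order-$A^n$ part of the covariance by $C(n+1)^2t_r\epsilon^n$.

The symmetry $(q,p,A)\to(-q,-p,-A)$ makes the mean velocity odd in $A$ and the covariance even. The first-order mean of $p_j$ is

$$\int_0^\infty\zeta(t-\tau)\sum_n\langle p_ne^{\tau L}p_j\rangle\,d\tau ,$$

and the zeroth-order covariance is $\langle p_je^{\tau L}p_j\rangle$. These give $H_j$ and $S_j$ as defined in (3), with errors

$$|\hat v_j-AH_j|\lesssim\sqrt T\,\epsilon^3,\qquad|S_j^A-S_j|\lesssim Tt_r\epsilon^2. \tag{A12}$$

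This justifies (3).

Finally, assume the hypotheses of Theorem 3, and let constants depend on its fixed parameters. For $T\ge j^3$,

$$\ell\gtrsim j^{3/4},\qquad t_r\lesssim j^{1/2},\qquad\epsilon^2\lesssim j^{3/2}/T\le j^{-3/2}.$$

The two errors in (A12) are therefore $O(j^{-3/4})$ and $O(j^2)$. Proposition 2 with $h=\min(\ell,j)$ gives $S_j\gtrsim\min(\ell,j)^3\gtrsim j^{9/4}$. Thus, uniformly for $T\ge j^3$,

$$\sqrt{R_j^A}=\big[1+O(j^{-1/4})\big]\big[\sqrt{R_j}+O(j^{-15/8})\big].$$

Since $R_j=O(j^{-3})$, squaring proves (10). ∎
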